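\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{Ramp Metering with Speed Advisories: A Throughput Law for Freeway Networks under Vehicle Safety Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vehicle-level Ramp Metering (RM) is known to reach freeway capacity safely if no two freeways merge and all vehicles enter at the free flow speed. We ask what can be reached without these two assumptions. The network has single-lane links and may contain merges, diverges, cycles and short on-ramps. Arrivals and routes are random, and vehicles never overtake. Metering at a fixed mainline speed may then be limited to an arbitrarily small fraction of capacity. Small speed advisories remove almost all of this loss. Suppose that junctions are at least $\ell$ safe headways apart, and that vehicles may be asked to slow down by a fraction $\delta$. On every network, a policy that does not know the demand serves a fraction $1-\eps$ of capacity once $\eps\delta\ell$ exceeds a logarithmic factor. For $\delta>\eps$, the links on which vehicles slow down must also have spare capacity $\delta$. The policy keeps the safety distance at all times, and its expected travel times are close to free flow travel times. The logarithm is not needed on trees and other balanced networks of any size, or on any network with a fixed and known demand pattern. Conversely, on a straight road with a short on-ramp, and on a simple interchange, every policy loses a fraction of capacity of order at least $1/(1+\delta\ell)$, even if it knows the future.
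\end{abstract}

\section{Introduction}\label{sec:intro}

Ramp Metering (RM) holds vehicles at the on-ramps in order to keep the mainline moving. Most designs, with or without variable speed limits, use macroscopic models \cite{PK,GH,HDH}. In such models a constant demand can be served when it loads every road below capacity. Whether individual vehicles can carry this flow at safe distances is a separate question, because they arrive at random, choose different exits, and must find gaps at every merge. Vehicle-level designs mostly treat one merge at a time; see, e.g., \cite{RM}.

Pooladsanj, Savla and Ioannou \cite{PSI22} gave a system-level answer for a single freeway. Let $\rho$ be the largest ratio of load to capacity. They showed that bounded expected queues require $\rho\le1$. They also designed safe policies that need only $\rho<1$, provided that every on-ramp merges at the free flow speed. Their extension to acyclic networks \cite{PSI23} is proved optimal when, in addition, no two freeways merge. Outside these cases their inner- and outer-estimates differ by a constant factor or more. General networks, low merging speeds and travel times are all listed as open directions in \cite{PSI22}.

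This paper treats the three directions together. The policies in \cite{PSI22,PSI23} eventually keep all mainline vehicles at the free flow speed. We show that no policy of this kind approaches $\rho=1$ in general. We therefore let the controller lower speeds by a fraction $\delta$, which may be small. If junctions are $\ell$ safe headways apart, the fraction $\eps$ of capacity that has to be given up obeys
\[
\eps\approx\frac{1}{\delta\ell}.
\]
The contributions that make this precise are the following.
\begin{itemize}
\item \emph{Inner-estimates.} On every network, and for any merging speeds, $\eps\delta\ell\ge C\log(T\Delta)$ suffices (Theorem~\ref{thm:booking}). Here $T$ is the length of the longest route, and $\Delta$ bounds the number of on-ramps that interact with a given one. The policy does not know the demand, and the expected total travel time on a route of free flow duration $|P|$ is at most $(1+\delta)|P|+\ell/2$. On balanced networks of any size, which include all trees, $\eps\delta\ell\ge C$ suffices (Theorem~\ref{thm:order}). It also suffices on any network with a known demand pattern, with $C$ depending on the pattern (Proposition~\ref{prop:pacing}). For $\delta>\eps$, the two theorems need spare capacity $\delta$ on the links where vehicles slow down.
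\item \emph{A matching outer-estimate.} On two elementary networks every policy has $\eps\ge c/(1+\delta\ell)$ (Theorem~\ref{thm:outer}). This includes policies that stop vehicles on the mainline or know all future arrivals.
\item \emph{The limits of metering alone.} For $\delta=0$ the usable fraction of capacity can be arbitrarily small. On the simplest interchange it equals $1/(2-\chi)$, where $\chi$ is the Chv\'atal--Sankoff constant (Theorem~\ref{thm:alone}).
\end{itemize}

Several ingredients have precedents. Letting vehicles slip slots before a merge is the quasi-synchronous control of automated guideways \cite{Irving}, and reserving whole routes was proposed in \cite{Men}. From packet networks we take burst constraints \cite{Cruz} and the idea of returning traffic to a nominal timetable at every hop \cite{ZF}. Leighton, Maggs and Rao \cite{LMR} schedule packets on arbitrary networks with constant buffers, but lose a constant factor and allow overtaking. Throughput with finite buffers is studied in \cite{GLS}, and Martin \cite{Martin} obtains size-independent bounds for tandem queues from maximal path weights. Our outer-estimate is a form of head-of-line blocking \cite{KHM}, and Theorem~\ref{thm:alone}(a) uses the pairwise conflict idea behind lower bounds for direct routing \cite{BMMS}. To our knowledge, none of these works gives the trade-off above, or realizes near-capacity network flows by safe vehicle trajectories.

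Section~\ref{sec:notation} lists the notation and Section~\ref{sec:model} describes the model. Section~\ref{sec:results} presents the policies and the results, and Section~\ref{sec:conclusion} concludes. Proofs are in the appendices.

\section{Notations}\label{sec:notation}

\begin{center}
\begin{tabular}{ll}
\hline
Notation & Description\\
\hline
$\ell_e$, $\ell$ & Length of link $e$, and a lower bound on all link lengths\\
$P$, $|P|$, $T$ & A route, its length, and the largest route length\\
$\Delta$ & Largest number of on-ramps that interact with one on-ramp\\
$\tau_i$, $\gamma$, $z$ & Merging headway of on-ramp $i$, headway bound, size of a junction area\\
$\lambda_P$, $\rho_x$ & Arrival rate of route $P$, load on the junction or link $x$\\
$\rho$, $\rho_{\rm br}$ & Largest load on a junction, and on a branch\\
$\eps$, $\delta$ & Capacity margin, and permitted relative speed reduction\\
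$H,F,B,K,W,A$ & Design constants, see Section~\ref{sec:schedule}\\
$t_j(u)$, $\nu_j(u)$ & Actual and nominal times at which vehicle $u$ crosses junction $j$\\
\hline
\end{tabular}
\end{center}

\section{Problem Formulation}\label{sec:model}

The network is a finite directed graph, possibly with cycles. Its edges are single-lane \emph{links}, and its nodes are \emph{junctions} of four types. At an \emph{origin}, an on-ramp feeds a link. At a \emph{terminal}, a link ends in an off-ramp. A \emph{merge} joins two approaches into one link, and one of the approaches may be an on-ramp. A \emph{diverge} splits one link into two exits, and one of the exits may be an off-ramp. A link that runs from an origin or merge to a diverge or terminal is a \emph{trunk}. The same vehicles cross both ends of a trunk, and distinct trunks share no junction. Every other link is a \emph{branch}.

A set of \emph{routes} is given. Each leads from an on-ramp to an off-ramp and visits no junction twice. Two on-ramps \emph{interact} if a route of one and a route of the other share a junction. Each on-ramp interacts with at most $\Delta$ on-ramps, itself included. The ring road and the straight road of \cite{PSI22} are special cases.

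\subsection{Vehicle Following Safety Constraints}

We use the safety rule of \cite{PSI22}. If a vehicle has speed $v$ and its leader has speed $v_l$, their front bumpers must be at least
\begin{equation}\label{eq:safe}
L+S_0+hv+\kappa(v^2-v_l^2),\qquad \kappa=\frac1{2|a_{\min}|},
\end{equation}
apart. Here $L$ is the vehicle length, $S_0$ the standstill gap, $h$ the time headway constant and $a_{\min}$ the braking limit. We choose units in which the free flow speed $V_f$ and the safe headway $\tau=h+(S_0+L)/V_f$ both equal $1$. Capacity is then one vehicle per unit time. For speeds in $[0,1]$, a spacing of $1+2\kappa|v-v_l|$ satisfies \eqref{eq:safe}.

A released vehicle follows the fixed acceleration profile of its on-ramp. We place the junction of the on-ramp at the end of the acceleration lane. Fix $z\ge1+2\kappa$ such that every acceleration lane is traversed within time $z$. The \emph{junction area} is the part of the road within distance $z$ of a junction. All links have length at least $\ell\ge3z$.

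When mainline vehicles drive through a junction area at speed $1$, safety there reduces to a condition on crossing times, as in \cite{PSI22}.
\begin{quote}
\emph{Headway rule.} Consecutive crossings of a junction are at least $1$ apart. At the merge of on-ramp $i$, they are at least $g_i'\ge1$ apart if a ramp vehicle follows a mainline vehicle, and at least $g_i''\ge1$ apart in the opposite case.
\end{quote}
The sum $\tau_i=g_i'+g_i''$ is the merging headway of \cite{PSI22}. It equals $2$ at the free flow merging speed, and is larger for a short on-ramp. Let $\gamma\ge1$ bound all $g_i'$ and $g_i''$.

\begin{definition}
Let $\delta\in[0,1]$. A policy, which chooses release times and speed profiles, is \emph{$\delta$-admissible} if:
\begin{itemize}
\item[(VC1)] vehicles leave each on-ramp in order of arrival, and never overtake or overlap;
\item[(VC2)] the headway rule holds at every junction;
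\item[(VC3)] on every link, speeds lie in $[1-\delta,1]$ and the distance \eqref{eq:safe} is kept.
\end{itemize}
\end{definition}

Thus $\delta=0$ is metering alone, and $\delta=1$ permits stops on the mainline. The outer-estimates apply to all admissible policies. The policies that we construct satisfy more: mainline speeds equal $1$ in all junction areas, and acceleration and jerk stay within prescribed positive limits. Unless stated otherwise, the constants $C_0$ and $C$ depend only on these limits and on $\kappa$, $z$ and $\gamma$.

\subsection{Demand Model and Throughput}

The network is initially empty. At each positive integer time, each on-ramp receives at most one vehicle, independently over times and on-ramps. A vehicle with route $P$ arrives with probability $\lambda_P$. The \emph{load} on a junction or link $x$ is $\rho_x=\sum_{P\ni x}\lambda_P$. Let $\rho$ and $\rho_{\rm br}$ be the largest loads on a junction and on a branch, so that $\rho_{\rm br}\le\rho$.

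Let $Q_i(t)$ count the vehicles that have arrived at on-ramp $i$ and have not yet crossed its junction. The network is \emph{under-saturated} if $\limsup_t\E Q_i(t)<\infty$ for all $i$. This requires $\rho\le1$. Total travel time includes the wait at the on-ramp. A policy is \emph{reactive} if it uses neither the rates $\lambda_P$ nor future arrivals. Vehicles report their routes on arrival by Vehicle-to-Infrastructure (V2I) communication.

\subsection{Schedules and Timetables}\label{sec:schedule}

Fix $\eps,\delta\in(0,1/2]$ and a delay budget $B$ such that
\begin{equation}\label{eq:standing}
B\ge C_0/\eps,\qquad \ell\ge15B/\delta.
\end{equation}
Set
\[
H=1+\eps/8,\qquad F=\lceil16\gamma/\eps\rceil,\qquad K=\lceil8B/\delta\rceil,\qquad W=4B/\delta,
\]
and let $A$ be the least multiple of $F$ with $A\ge5B/\delta$. Here $H$ is the planned headway, $F$ the cycle length, $W$ the duration of a speed manoeuvre, and $A$ the advance notice. The number $K$ bounds how many followers one manoeuvre may affect. We take $C_0$ so large that $B\ge\max\{32F,\,2z,\,60\kappa^2/\eps\}$ and $1/B$ is below the acceleration, braking and jerk limits.

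A \emph{schedule} assigns a crossing time $t_j(u)$ to each vehicle $u$ at each junction $j$ of its route. It is \emph{drivable} if the following conditions hold.
\begin{itemize}
\item[(S1)] The order of vehicles is preserved on on-ramps and links. Consecutive crossings of a junction are at least $H$ apart, and at least $H+\gamma$ apart if they come from different approaches of an on-ramp merge. We call this the \emph{planned gap}.
\item[(S2)] A trunk $e$ is traversed in time $\ell_e$.
\item[(S3)] If the $n$-th vehicle on a branch $e$ enters at time $\alpha_n$ and leaves at time $\beta_n+\ell_e$, then $\alpha_n\le\beta_n\le\alpha_n+2B$. For $n>K$, also $\beta_{n-K}+KH\le\alpha_n$.
\item[(S4)] Each $t_j(u)$ is fixed after the arrival of $u$, and no later than $t_j(u)-A$.
\end{itemize}

\begin{lemma}\label{lem:drive}
Every drivable schedule is realized online by a $\delta$-admissible policy. This policy keeps mainline speeds equal to $1$ in junction areas, and respects the acceleration and jerk limits.
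\end{lemma}
\begin{proof} See Appendix~\ref{app:drive}. \end{proof}

Junctions and branches are called \emph{resources}. Put $\eps_x=\eps$ for a junction, and $\eps_x=\eta:=\max\{\eps,\delta\}$ for a branch. The \emph{nominal duration} of a link is $\sigma_e=\ell_e$ for a trunk, and $\sigma_e=\ell_e+B$ for a branch.

A \emph{timetable} books each vehicle at a time that is a multiple of $F$ and does not precede its arrival. Each on-ramp books its vehicles in order of arrival. The nominal time $\nu_j(u)$ is the booking time, plus $A$, plus the nominal durations of the links before $j$ on the route of $u$. The nominal time at a branch is the one at its upstream end. The timetable is \emph{regular} if, for every resource $x$ and closed interval $I$,
\begin{equation}\label{eq:regular}
\#\{\text{vehicles whose nominal time at $x$ lies in }I\}\le(1-\eps_x/2)|I|+B/2.
\end{equation}

\begin{lemma}\label{lem:table}
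A regular timetable can be converted online into a drivable schedule with $\nu_j(u)\le t_j(u)\le\nu_j(u)+B$.
\end{lemma}
\begin{proof} See Appendix~\ref{app:table}. \end{proof}

\section{Ramp Metering and Performance Analysis}\label{sec:results}

Sections~\ref{sec:booking}--\ref{sec:pacing} give three policies with their inner-estimates. Section~\ref{sec:outer} gives the outer-estimate, and Section~\ref{sec:alone} treats metering alone. The first two policies are reactive, and are analyzed under the load condition
\begin{equation}\label{eq:load}
\rho\le1-\eps,\qquad \rho_{\rm br}\le1-\delta.
\end{equation}
Equivalently, $\rho_x\le1-\eps_x$ for every resource $x$. The second inequality in \eqref{eq:load} follows from the first if $\delta\le\eps$. It also follows if each approach of a merge and each exit of a diverge carries a load of at least $\delta$.

\subsection{Booking Policy}\label{sec:booking}

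This policy books platoons along their whole routes. The rare platoon that does not fit waits for a turn reserved for its on-ramp. Color the on-ramps greedily with colors $c_i\in\{0,\dots,\Delta-1\}$, so that distinct interacting on-ramps have different colors. Let $G=F\lceil2T\rceil$ and $U=2B/\eps$. The \emph{turns} of on-ramp $i$ are the times $(c_i+n\Delta)G$, $n\ge0$.

\begin{definition}[Booking policy]
The $n$-th \emph{batch} of an on-ramp consists of its arrivals in $((n-1)(F+1),n(F+1)]$. It is complete at time $n(F+1)$, and may be empty. At each time $mF$, called cycle $m$, the on-ramps act in a fixed order.
\begin{itemize}
\item[(M1)] An on-ramp that is not on hold requests a booking for its oldest complete unbooked batch, if there is one.
\item[(M2)] The batch is \emph{accepted}, and booked at once, if the following remains true after adding it. For every resource $x$ and closed interval $I$ with $|I|\le U$, the accepted batches have at most $(1-7\eps_x/8)|I|+B/4$ nominal times at $x$ in $I$.
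\item[(M3)] Otherwise the batch is \emph{deferred}. The on-ramp is on hold up to and including its next turn, when the batch is booked without a test. Deferred batches are never counted in (M2).
\end{itemize}
Releases and speeds are obtained from Lemmas~\ref{lem:table} and~\ref{lem:drive}.
\end{definition}

\begin{theorem}\label{thm:booking}
There is a constant $C$ such that the following holds for every network and all $\eps,\delta\in(0,1/2]$ with
\[
\eps\,\delta\,\ell\ge C\log(T\Delta).
\]
The Booking policy with $B=C\log(T\Delta)/(15\eps)$ is $\delta$-admissible for every arrival sequence. Under \eqref{eq:load} it keeps the network under-saturated. Moreover, a vehicle that arrives at any given time, with a route $P$ containing $k$ branches, then has expected total travel time at most
\[
|P|+(k+6/\delta)B\le(1+\delta)|P|+\ell/2.
\]
\end{theorem}
\begin{proof} See Appendix~\ref{app:booking}. \end{proof}

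\noindent\textbf{V2I communication requirements:} an on-ramp consults only the bookings on its own routes. A vehicle reports its route once, and receives speed advisories only on branches.

\begin{remark}
Take $\eps=\delta=\sqrt{C\log(T\Delta)/\ell}$, and suppose that this is at most $1/2$. Then every demand with $\rho\le1-\eps$ is served, with no further condition, and mainline speeds never fall below $(1-\eps)V_f$. Merging speeds affect only the constant $C$.
\end{remark}

\subsection{Common Order Policy}\label{sec:order}

Traverse a cycle of the underlying undirected graph, and split its links into those traversed forward and those traversed backward. The network is \emph{balanced} if, for every cycle, the two groups have the same total length and the same number of branches. Every tree is balanced, and so is a straight road with any number of ramps. In a balanced network there is a function $\phi\ge0$ on the junctions with $\phi(j')-\phi(j)=\sigma_e$ for every link $e=(j,j')$. This allows one order of the vehicles to be used at all junctions.

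\begin{definition}[Common Order policy]
At time $mF$, take the vehicles that arrived in $((m-1)F,mF]$, sorted by on-ramp and then by arrival time. Schedule them one at a time, behind all vehicles scheduled before. Vehicle $u$ receives the times $t_j(u)=A+\phi(j)+y_j(u)$, where the $y_j(u)$ are the least numbers such that, along its route:
\begin{itemize}
\item[(O1)] $y_j(u)\ge mF$;
\item[(O2)] $y_j(u)\ge y_j(u')+{}$the planned gap, where $u'$ is the predecessor of $u$ at $j$;
\item[(O3)] $y_j(u)=y_{j'}(u)$ on a trunk $(j,j')$, and $|y_j(u)-y_{j'}(u)|\le B$ on a branch $(j,j')$;
\item[(O4)] $y_j(u)\ge y_{j'}(u'')+B+KH$ on a branch $(j,j')$, where $u''$ is the $K$-th predecessor of $u$ on it.
\end{itemize}
A condition is void if the predecessor does not exist.
\end{definition}

These conditions give (S1)--(S4), so Lemma~\ref{lem:drive} supplies the releases and speeds. A burst that is too large for one link is absorbed by as many links as it needs. This is what removes the logarithm.

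\begin{theorem}\label{thm:order}
There is a constant $C$ such that the following holds for every balanced network and all $\eps,\delta\in(0,1/2]$ with $\eps\delta\ell\ge C$. The Common Order policy with $B=C/(15\eps)$ is $\delta$-admissible, and under \eqref{eq:load} it keeps the network under-saturated.
\end{theorem}
\begin{proof} See Appendix~\ref{app:order}. \end{proof}

The constant depends neither on the number of ramps nor on the lengths of the routes. The price is a fixed additional wait $\phi(j)$ at the on-ramp of junction $j$.

\subsection{Pacing Policy}\label{sec:pacing}

Now let the network be arbitrary, with every link and ramp on some route. Suppose that $\lambda_P=\rho\mu_P$, where the \emph{pattern} $\mu$ is known and $\mu_*:=\min_P\mu_P>0$. Let $\mu_i$ be the sum of $\mu_P$ over the routes of on-ramp $i$. Put $b=16/(\eps\mu_*)$ and $\Theta=2(b+1)/\mu_*$.

\begin{definition}[Pacing policy]
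On-ramp $i$ passes its vehicles, in order, through a virtual server with service time $1/((1-\eps/2)\mu_i)$. The vehicles are divided into rounds. After $n$ vehicles of a round, let $D_P$ be the number among them with route $P$, minus $n\mu_P/\mu_i$. The round ends with the first vehicle after which $|D_P|\ge b$ for some route of the on-ramp. The service of this vehicle is lengthened by $\Theta$. Each vehicle is booked at the first multiple of $F$ at or after the end of its service.
\end{definition}

\begin{proposition}\label{prop:pacing}
There is a constant $C'$, which may also depend on $\mu_*$, such that the following holds for all $\eps,\delta\in(0,1/2]$ with $\eps\delta\ell\ge C'$. With suitable design constants, the Pacing policy is $\delta$-admissible and keeps the network under-saturated whenever $\rho\le1-\eps$.
\end{proposition}
\begin{proof} See Appendix~\ref{app:pacing}. \end{proof}

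\begin{example}
The three-ramp ring road simulated in \cite{PSI22} has equal arrival rates $\lambda$ and $\rho=1.8\lambda$. Let its second on-ramp be short, with $\tau_2=3$. The sufficient condition of \cite[Theorem~1]{PSI22} then reads $2.6\lambda<1$, while the outer-estimate is $\lambda\le5/9$. For any $\delta>0$ and long enough links, Proposition~\ref{prop:pacing} serves every $\lambda\le\frac59(1-C'/(\delta\ell))$.
\end{example}

\subsection{An Outer-Estimate}\label{sec:outer}

Consider two networks in which all links have length $\ell$.
\begin{itemize}
\item \emph{Straight road.} On-ramp $1$ is an origin and has arrival rate $\lambda$. It is followed by an off-ramp, which each vehicle takes with probability $1/2$. Next comes on-ramp $2$, with rate $\lambda/2$ and $\tau_2>2$, and then a terminal.
\item \emph{Interchange.} Each of two origins has arrival rate $\lambda$ and leads to its own diverge. Four branches join the two diverges to two merges, and each merge leads to its own terminal. Each vehicle chooses either terminal with probability $1/2$.
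\end{itemize}
In both networks $\rho=\lambda$ and $\rho_{\rm br}=\lambda/2$.

\begin{theorem}\label{thm:outer}
There is $c>0$, depending only on $L$ and $\tau_2$, such that the following holds on both networks, for all $\ell$ and all $\delta\in[0,1]$. If a $\delta$-admissible policy keeps the network under-saturated, then
\[
\rho\le1-\frac{c}{1+\delta\ell}.
\]
This holds even if the policy knows all future arrivals and their routes.
\end{theorem}
\begin{proof} See Appendix~\ref{app:outer}. \end{proof}

Both networks are balanced. Apply Theorem~\ref{thm:order} with $\min\{\delta,1/2\}$ in place of $\delta$, and compare with Theorem~\ref{thm:outer}. The supremum $\rho^*$ of the loads that can be served satisfies
\[
\frac{c}{1+\delta\ell}\le1-\rho^*\le\frac{C}{1+\delta\ell}\qquad\text{for all }\delta\in[0,1],
\]
after enlarging $C$. So the condition on $\eps\delta\ell$ is optimal up to a constant in Theorem~\ref{thm:order} and Proposition~\ref{prop:pacing}, and up to the logarithm in Theorem~\ref{thm:booking}. This is a worst-case statement. A single freeway with long on-ramps loses nothing, by \cite{PSI22}.

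\subsection{Discussion of Metering Alone}\label{sec:alone}

For $\delta=0$, Theorem~\ref{thm:outer} gives a loss that persists however long the links are. Hence vehicle coordination can raise the throughput of a straight road even when every on-ramp is metered. On networks the gain is unbounded.

Let ${\rm LCS}_n$ be the length of a longest common subsequence of two independent uniform binary words of length $n$. The limit $\chi=\lim_n\E[{\rm LCS}_n]/n$ exists \cite{CS}, and $0.788<\chi<0.827$ \cite{Lueker}.

\begin{theorem}\label{thm:alone}
\begin{itemize}
\item[(a)] For every $n\ge2$ and every $\ell$ there is a planar acyclic network with $n$ on-ramps, one route per on-ramp and $T\le n^2\ell$, with the following property. For equal arrival rates, $\rho_{\rm br}=\rho/2$, and a $0$-admissible policy can keep the network under-saturated only if $\rho\le2/n$.
\item[(b)] On the interchange with $\delta=0$, we have $\rho^*=1/(2-\chi)\in(0.82,0.86)$.
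\end{itemize}
\end{theorem}
\begin{proof} See Appendix~\ref{app:alone}. \end{proof}

On the networks in (a), for any fixed $\delta>0$, Theorem~\ref{thm:booking} serves loads that tend to $1$ as $\ell/\log n\to\infty$.

\section{Conclusion and Future Work}\label{sec:conclusion}

The capacity predicted by macroscopic models can be approached safely on any freeway network and at any merging speed, but in general not by metering alone. The quantity that governs the loss is $\delta\ell$, the delay that one link can absorb. Our constants are large and have not been optimized. The results are therefore scaling laws, and not numerical guarantees for present-day junction spacings. They also assume that vehicles follow the advisories exactly.

Two questions remain open within the model. We do not know whether the logarithm in Theorem~\ref{thm:booking} is needed on unbalanced networks. We also do not know the exact worst-case loss when $\delta>\eps$ and some branch has load above $1-\delta$. In that regime our theorems apply only with a smaller $\delta$. Multi-lane roads and mixed traffic are natural next steps.

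\appendix

\section{Performance Analysis Tools}

\subsection{Proof of Lemma~\ref{lem:drive}}\label{app:drive}

Each meter releases a vehicle so that it crosses its first junction on time. This is possible by (S4), since $A\ge z$. Trunks are driven at speed $1$.

On a branch $e$ we form an envelope of delays, in the spirit of Newell's rule \cite{Newell}, and then smooth it. Put $T_n=\beta_n+\ell_e-W-z$ and
\[
\xi^0_n(t)=\max\Big\{\alpha_n,\ \max_{k\le n:\ T_k\le t}\big(\beta_k+(n-k)H\big)\Big\}.
\]
Both $(\alpha_n)$ and $(\beta_n)$ have increments of at least $H$. Hence $\xi_n^0$ is nondecreasing, takes values in $[\alpha_n,\beta_n]$, equals $\beta_n$ for $t\ge T_n$, and satisfies $\xi^0_n\ge\xi^0_{n-1}+H$.

Suppose that $\beta_k+(n-k)H>\alpha_n$. Then $n-k<K$ by (S3), so $\beta_k>\alpha_n-KH$. By \eqref{eq:standing} we have $\ell_e\ge KH+W+2z$, and so $T_k>\alpha_n+z$. Therefore $\xi^0_n(t)=\alpha_n$ for $t\le\alpha_n+z$.

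For $s\in[0,W]$ let $\omega=(s/W)(1-s/W)$ and $\psi(s)=30\omega^2/W$, and let $\psi=0$ elsewhere. This is a continuously differentiable probability density with $\psi\le2/W$, $|\psi'|\le60\omega/W^2$ and $|\psi''|\le60/W^3$. Give vehicle $n$ the position $t-\xi_n(t)$, where $\xi_n=\psi*\xi^0_n$. By (S4) and $A\ge W+z$, each $\beta_k$ is known by time $T_k$. So this position can be computed online.

We have $\xi_n=\alpha_n$ for $t\le\alpha_n+z$, and $\xi_n=\beta_n$ for $t\ge\beta_n+\ell_e-z$. Thus the vehicle enters and leaves on time, and has speed $1$ in both junction areas. The total variation of $\xi_n^0$ is at most $2B$, so
\[
0\le\xi_n'\le\frac{4B}{W}=\delta,\qquad|\xi_n''|\le\frac{30B}{W^2}\le\frac1B,\qquad|\xi_n'''|\le\frac{120B}{W^3}\le\frac1B.
\]
These are the required bounds on speed, acceleration and jerk.

The spacing between vehicles $n-1$ and $n$ is $d=\xi_n-\xi_{n-1}$, and their speeds differ by $|d'|$. Let $d^0=\xi^0_n-\xi^0_{n-1}$ and $d_*=\inf_td^0(t)$. Then $d_*\ge H$ and $0\le d^0-d_*\le4B$. By the inequality of arithmetic and geometric means,
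\[
2\kappa|\psi'|\le120\kappa\omega/W^2\le\psi+120\kappa^2/W^3\quad\text{on }[0,W].
\]
Since $d'=\psi'*(d^0-d_*)$, we obtain
\[
2\kappa|d'|\le d-d_*+480\kappa^2B/W^2\le d-H+\eps/8=d-1.
\]
This implies \eqref{eq:safe}. Finally, consider a vehicle and its leader on different links. They are either more than $z\ge1+2\kappa$ apart, which is safe, or both in one junction area, where (S1) gives the headway rule. \qed

\subsection{Proof of Lemma~\ref{lem:table}}\label{app:table}

At each junction, order the vehicles by nominal time. Break ties by on-ramp and then by arrival time. The vehicles of a link then have the same order at both of its ends. At the downstream end of a trunk, define the crossing times by (S2). At every other junction set
\[
t_1=\nu_1,\qquad t_n=\max\{\nu_n,\ t_{n-1}+\text{planned gap}\}.
\]
This gives (S1) and (S2). All vehicles with nominal time at most $\nu_n$ are booked by time $\nu_n-A$, which gives (S4).

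Let $k\le n$ be the last index with $t_k=\nu_k$, and put $s=\nu_n-\nu_k$. By \eqref{eq:regular}, $n-k\le(1-\eps/2)s+B/2$. At an on-ramp merge, the ramp vehicles booked at one time are consecutive in the order, and their nominal time is a multiple of $F$. So the approach changes at most $2(s/F+1)$ times between $k$ and $n$. Since $2\gamma/F\le\eps/8$,
\[
t_n-\nu_n\le H\big((1-\eps/2)s+B/2\big)+2\gamma(s/F+1)-s\le HB/2+2\gamma\le B.
\]
The downstream end of a trunk inherits this bound.

Now let $\nu_n$ denote the nominal entry times on a branch. Then $\alpha_n\in[\nu_n,\nu_n+B]$ and $\beta_n\in[\nu_n+B,\nu_n+2B]$, which gives the first part of (S3). Since $\eta\ge\eps$ and $\eta\ge\delta$,
\begin{equation}\label{eq:K}
(1+\eta/2)K\ge HK+3\eta K/8\ge HK+3B.
\end{equation}
By \eqref{eq:regular} and \eqref{eq:K}, $\nu_n-\nu_{n-K}\ge(K-B/2)(1+\eta/2)\ge HK+2B$. Therefore $\beta_{n-K}+KH\le\nu_n\le\alpha_n$. \qed

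\section{Proofs of the Main Results}

We use two facts throughout. First, $\E Q_i(t)$ is at most the sum over $s\le t$ of the conditional probability that a vehicle arriving at time $s$ waits longer than $t-s$. So a summable bound on the tail of the waiting time, uniform in $s$, implies under-saturation. Second, the links hold a bounded number of vehicles. So under-saturation implies that the number of vehicles of route $P$ that cross a given junction of $P$ by time $t$, divided by $t$, tends to $\lambda_P$ in probability.

\subsection{Proof of Theorem~\ref{thm:booking}}\label{app:booking}

For large $C$, condition \eqref{eq:standing} holds, and
\[
4/\eps\le T,\qquad F+2\le T,\qquad U+2\le T^2,\qquad 2(U+2T)/F<\lfloor T\rfloor.
\]
Every route has nominal duration at most $2T$ and contains at most $T$ resources.

\paragraph{The timetable is regular.}
Cut an interval $I$ into at most $|I|/U+1$ pieces of length at most $U$. By (M2), the accepted batches have at most $(1-3\eps_x/4)|I|+B/4$ nominal times at $x$ in $I$. By the coloring, the deferred batches that use $x$ are booked at distinct multiples of $G$. At most $(|I|+2T)/G+1\le|I|/G+2$ of them have a nominal time at $x$ in $I$. Each has at most $F+1$ vehicles, so together they contribute at most $\eps|I|/4+B/4$. The two bounds add up to at most the right side of \eqref{eq:regular}. Admissibility follows from Lemmas~\ref{lem:drive} and~\ref{lem:table}.

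\paragraph{Deferrals are rare.}
Assume \eqref{eq:load}, and condition on a tagged vehicle with route $P$ arriving at on-ramp $i$ at time $s$. We realize this by generating unconditioned arrivals and then overwriting the entry $(i,s)$.

Let $X_{i',m}$ be the contents, before overwriting, of the batch that on-ramp $i'$ requests in cycle $m$. If there is no request, let it be an independent dummy batch with the same law. Which batch is requested is determined by the entries of $X$ revealed earlier, and the policy has not yet used the contents of that batch. Hence the $X_{i',m}$ are independent, and each has the law of a batch of on-ramp $i'$. Give the vehicles of $X_{i',m}$ the nominal times of a booking at time $mF$.

Let $X^+_m$ be $X_{i,m}$ together with one extra vehicle of route $P$. Call cycle $m$ \emph{bad} if there are a resource $x$ and a closed interval $I$ with $|I|\le U$ such that:
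\begin{itemize}
\item $I$ contains the nominal time at $x$ of a vehicle of $X_m^+$;
\item the entries of $X$ other than $X_{i,m}$ have more than $(1-7\eps_x/8)|I|+B/4-F-2$ nominal times at $x$ in $I$.
\end{itemize}
If a request of on-ramp $i$ is deferred in cycle $m$, then $m$ is bad. Indeed, the violated interval contains a vehicle of the requested batch, and this batch and the tagged vehicle account for at most $F+2$ vehicles.

Condition on $X_{i,m}$, and enlarge $I$ to have integer endpoints. There are at most $(F+2)T(U+2)^2\le T^6$ choices of $x$ and the enlarged interval. Fix one, of length $t$, and let $Y$ be its count over the other entries. Being bad requires $Y>(1-7\eps_x/8)t+B/4-F-4$ for some choice. The variable $Y$ is a sum of independent Bernoulli variables, and
\[
\E Y\le\rho_x(F+1)(t/F+1)\le(1-\eps_x)(1+\eps/16)t+F+1.
\]
With $\theta=\eps/16$ we get
\[
\log\E e^{\theta Y}\le\theta(1+\theta)\E Y\le\theta\big((1-7\eps_x/8)t+2F+2\big).
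\]
By Markov's inequality and $B\ge32F$, each cycle is bad with probability at most
\[
T^6e^{-\theta(B/4-3F-6)}\le T^6e^{-\eps B/128}=T^6(T\Delta)^{-C/1920}=:p.
\]
Whether $m$ is bad depends only on entries with $|m'-m|F\le U+2T$. So these events are mutually independent within each residue class of $m$ modulo $\lfloor T\rfloor$.

\paragraph{Waiting times.}
Batch $n$ can first be requested in cycle $m_n=\lceil n(F+1)/F\rceil$. Let the tagged vehicle be in batch $n$, and let this batch be booked in cycle $m_n+w$. Let $n_0\le n$ be the last batch of on-ramp $i$ that was requested in cycle $m_{n_0}$; batch $1$ has this property. Put $r=m_n-m_{n_0}$, so that $n-n_0\le(r+1)F/(F+1)$.

Each of the $N=r+w+1$ cycles from $m_{n_0}$ to $m_n+w$ is occupied by one of the batches $n_0,\dots,n$. An accepted batch occupies one cycle, and a deferred batch at most $1+\Delta G/F\le1+3T\Delta$ cycles. If $Z$ of these $N$ cycles are bad, then $N\le n-n_0+1+3T\Delta Z$. For $w\ge2$ this gives
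\[
3T\Delta Z\ge w-1+\frac{r+1}{F+1}\ge\frac{N}{F+1}.
\]
Put $M=3T^3\Delta$. Then some residue class contains $q=\lceil N/M\rceil$ of these bad cycles. For a fixed set of $N$ consecutive cycles, this has probability at most $\binom Nqp^q\le(eMp)^q$. At most $N$ such sets contain $m_n$. Hence, for $a\ge2$,
\[
\PP(w\ge a)\le\sum_{N>a}N(eMp)^{\lceil N/M\rceil}.
\]
This bound does not depend on $s$ or $P$. Its sum over $a\ge2$ is at most $\sum_{q\ge1}(qM)^3(eMp)^q$, which is at most $1$ for large $C$. Thus $\E w\le2$.

The tagged vehicle is booked within time $(2+w)F$ of its arrival. By Lemma~\ref{lem:table}, it crosses its first junction at most $A+B$ later, which proves under-saturation. Its expected total travel time is at most
\[
4F+A+|P|+kB+B\le|P|+(k+6/\delta)B.
\]
The last inequality in the theorem follows from $B\le\delta\ell/15$ and $k\ell\le|P|$. \qed

\subsection{Proof of Theorem~\ref{thm:order}}\label{app:order}

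For large $C$, condition \eqref{eq:standing} holds, so the policy is admissible. Assume \eqref{eq:load}. Condition on the arrival time and route of a vehicle $u$ that is scheduled at time $mF$, and let $j$ be its first junction. Put $\theta=\eps/52$. It suffices to show that
\begin{equation}\label{eq:tail}
\PP\big(y_j(u)-mF>t\big)\le2e^{-\theta(t-F)}\qquad(t\ge0).
\end{equation}

\paragraph{A path bound.}
A \emph{position} is a triple (cycle, on-ramp, time step in the cycle). Positions are ordered lexicographically, which is the order used by the policy. Independently, each position is empty or holds a vehicle. Number them backward from $u$ as $p=0,1,2,\dots$, and let position $p$ lie in cycle $m-c(p)$.

Identify the two ends of each trunk. For a resource $x$, let $Y_x(p)$ be $1+\eps_x/2$ times the number of vehicles that use $x$ in positions $1,\dots,p$. Then $M_x=Y_x-\E Y_x$ is a martingale in $p$.

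Every value $y$ meets one of its lower bounds (O1)--(O4) with equality. Starting from $y_j(u)$, follow these equalities until (O1) is reached. This takes finitely many steps, because (O2) and (O4) move to an earlier vehicle, and (O3) keeps the vehicle and strictly increases $y$. The steps contribute to $y_j(u)$ as follows.
\begin{itemize}
\item A step (O2) stays at a junction and passes one vehicle. It contributes at most $1+\eps/2$, plus $\gamma$ if the approach changes at an on-ramp merge.
\item A step (O3) moves to a neighboring junction and contributes $-B$.
\item A step (O4) moves from a junction to a branch, passes $K$ vehicles of this branch, and moves to its downstream junction. By \eqref{eq:K} it contributes at most $(1+\eta/2)K-2B$.
\end{itemize}
We obtain resources $x_0,\dots,x_q$ and positions $0=p_0\le p_1\le\dots\le p_{q+1}$, such that the path covers $(p_i,p_{i+1}]$ at $x_i$. Each of the $q$ moves costs $B$. Given $x_{i-1}$, there are at most six choices for $x_i$: four neighboring junctions and two outgoing branches.

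Segment $i$ meets at most $c(p_{i+1})-c(p_i)+1$ cycles. In each cycle, $\E Y_{x_i}$ grows by at most $(1+\eps_{x_i}/2)(1-\eps_{x_i})F\le(1-\eps/2)F$. Changes of approach contribute at most $2\gamma\le\eps F/8$ per cycle. The final step (O1) contributes $(m-c(p_{q+1}))F$. Therefore
\begin{equation}\label{eq:path}
y_j(u)-mF\le\Gamma-\frac{\eps F}4\big(c(p_{q+1})+q+1\big)-(B-F)q+F,
\end{equation}
where, with $D_i=M_{x_{i-1}}-M_{x_i}$,
\[
\Gamma=\sum_{i=0}^q\big(M_{x_i}(p_{i+1})-M_{x_i}(p_i)\big)=M_{x_q}(p_{q+1})+\sum_{i=1}^qD_i(p_i).
\]

\paragraph{Replacing positions by stopping times.}
A union bound over the $p_i$ would depend on $\eps$ and on the number of on-ramps. We use instead \emph{descriptions} $(x_0,\dots,x_q;k_1,\dots,k_q)$ with integers $k_i\ge0$.

For a fixed description, set $\hat p_0=0$. Let $\hat p_i$ be the first $p\ge\hat p_{i-1}$ with $D_i(p)-D_i(\hat p_{i-1})\ge k_i/\theta$, or $\infty$ if there is none. These are stopping times. Let $N$ be the martingale with $N(0)=0$ that has the increments of $M_{x_{i-1}}+D_i$ on the stage $(\hat p_{i-1},\hat p_i]$, and those of $M_{x_q}$ on the final stage after $\hat p_q$.

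Given the past, an increment of $N$ has the form $\zeta-\E\zeta$ with $|\zeta|\le5/2$. Here $\zeta=0$ unless the position holds a vehicle that uses one of two specified resources. Its logarithmic moment generating function at $\theta$ is at most $\theta^2\E\zeta^2$. These terms add up to at most $13\theta^2F=\theta\eps F/4$ per stage and cycle. Up to position $p$ there are at most $c(p)+q+1$ pairs of a stage and a cycle. The maximal inequality for nonnegative supermartingales gives, for every real $a$,
\begin{equation}\label{eq:ville}
\PP\Big(\exists p:\ N(p)-\frac{\eps F}4\big(c(p)+q+1\big)>a\Big)\le e^{-\theta a}.
\end{equation}

For the path in \eqref{eq:path}, choose successively
\[
k_i=\max\big\{0,\lfloor\theta(D_i(p_i)-D_i(\hat p_{i-1}))\rfloor\big\}.
\]
By induction $\hat p_i\le p_i$, and $D_i(p_i)\le D_i(\hat p_i)+1/\theta$. Consequently,
\[
N(p_{q+1})=M_{x_q}(p_{q+1})+\sum_{i=1}^qD_i(\hat p_i)+\sum_{i=1}^q\big(D_i(\hat p_i)-D_i(\hat p_{i-1})\big)\ge\Gamma+\frac{\sum_ik_i-q}{\theta}.
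\]
So if $y_j(u)-mF>t$, then the event in \eqref{eq:ville} occurs for some description, with
\[
a=t-F+(B-F)q+\frac{\sum_ik_i-q}{\theta}.
\]
Sum over all descriptions, using $\sum_{k\ge0}e^{-k}<2$. This gives
\[
\PP\big(y_j(u)-mF>t\big)\le e^{-\theta(t-F)}\sum_{q\ge0}\big(12\,e^{1-\theta(B-F)}\big)^q.
\]
For large $C$ we have $\theta(B-F)\ge5$, and \eqref{eq:tail} follows. \qed

\subsection{Proof of Proposition~\ref{prop:pacing}}\label{app:pacing}

Replacing $\delta$ by $\delta\mu_*$ only changes $C'$, so assume $\delta\le\mu_*$. Put $\hat\lambda_P=(1-\eps/2)\mu_P$. The pattern loads each junction by at most $1$. A branch leaves a diverge or enters a merge, and some route uses the other exit or approach there. So the pattern loads each branch by at most $1-\mu_*$. It follows that $\sum_{P\ni x}\hat\lambda_P\le1-\eps_x/2$ for every resource $x$.

Consider the vehicles of on-ramp $i$ that finish service in an interval of length $t$. Discard the first one. Suppose that $n$ remain, and that $q$ of these end a round. Then $n/((1-\eps/2)\mu_i)+q\Theta\le t$. Since always $|D_P|\le b+1$, and $\hat\lambda_P\Theta\ge b+1$, the interval contains at most
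\[
1+n\mu_P/\mu_i+(q+2)(b+1)\le\hat\lambda_Pt+2b+3
\]
completions of route $P$. Rounding to booking times replaces $t$ by $t+F$, and at most $1/\mu_*$ routes use a resource. Hence the timetable is regular for
\[
B=\max\{C_0/\eps,\ 2F+2(2b+3)/\mu_*\}.
\]
Since $\eps B$ is bounded independently of $\eps$, condition \eqref{eq:standing} holds for large $C'$. Lemmas~\ref{lem:drive} and~\ref{lem:table} then apply.

Within a round, $\sum_PD_P^2-n$ is a supermartingale. By optional stopping, the mean number of vehicles in a round is at least $b^2$. Rounds are independent and identically distributed; if the on-ramp has one route, its first round never ends. Since $\Theta/b^2\le\eps/4$, the lengthenings among any $n$ consecutive vehicles total at most $3\eps n/8+\Theta$, except with probability exponentially small in $n$. If $\rho\le1-\eps$, the mean interarrival time exceeds the basic service time by at least $\eps/2$. So the work that arrives in any $s$ consecutive steps exceeds $s$ with probability exponentially small in $s$. The work per step is bounded. By Lindley's formula, the waiting times have uniformly exponential tails. \qed

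\subsection{Proof of Theorem~\ref{thm:outer}}\label{app:outer}

Let $D=\lceil2\delta\ell/L\rceil+1$, and recall that $L\le1$. If the $n$-th vehicle on a link enters at time $s_n$ and leaves at time $t_n$, then
\begin{equation}\label{eq:buffer}
s_n+\ell\le t_n\le s_{n+D}+\ell.
\end{equation}
The first inequality is the speed limit. For $\delta\le1/2$, the second follows from $t_n-s_n\le\ell+2\delta\ell$ and $s_{n+D}-s_n\ge D$. For $\delta>1/2$, the link holds at most $\ell/L+1\le D$ vehicles, so $t_n\le s_{n+D}$. It suffices to bound $1-\lambda$ below by a constant multiple of $1/D$.

\paragraph{Straight road.}
Apply \eqref{eq:buffer} to the link between the off-ramp and on-ramp $2$, and call its vehicles through vehicles. For $n=1,\,1+4D,\,1+8D,\dots$, consider the block of crossings at the merge from $t_n$ to $t_{n+4D}$. Its \emph{idle time} is the sum of the amounts by which its headways exceed $1$. If a ramp vehicle crosses in the block, the idle time is at least $\tau_2-2$. Otherwise it equals
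\[
t_{n+4D}-t_n-4D\ge s_{n+4D}-s_{n+D}-4D\ge E_n-D.
\]
Here $E_n$ is the number of vehicles that take the off-ramp between through vehicles $n+D$ and $n+4D$.

By (VC1), $E_n$ is determined by the sequence of routes at on-ramp $1$, whatever the policy does. The $E_n$ of different blocks are independent and identically distributed, and
\[
\PP(E_n\le D)=\PP\big({\rm Bin}(4D,1/2)\ge3D\big)\le1/2.
\]
So, asymptotically, at least half of the blocks have idle time at least $g=\min\{1,\tau_2-2\}$. If the network is under-saturated, vehicles cross the merge at rate $\lambda$ and blocks are completed at rate $\lambda/(8D)$. Therefore $\lambda+\lambda g/(16D)\le1$, which gives $1-\lambda\ge g/(32D)$.

\paragraph{Interchange.}
Label each vehicle $+1$ or $-1$ according to its terminal. Cut time into windows of length $k=10^7D^2$. Let $a_i(m)$ be the number of vehicles that have crossed diverge $i$ by time $mk$. Its increments are at most $k$. Define the idle time of window $m$ by
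\[
I_m=2k-\sum_{i=1}^2\big(a_i(m)-a_i(m-1)\big)\ge0.
\]
By \eqref{eq:buffer} and the headway rule at the merges, at most $k+2D$ vehicles with the same label cross the diverges in one window. So the labels that cross in window $m$ have a sum of absolute value at most $4D+I_m$.

The policy may align the two label sequences as it likes, so we take a union bound over alignments. Suppose that $\sum_{m\le n}I_m\le nD/2$ for some $n\ge4$. Round each $a_i(m)$ down to a multiple $\hat a_i(m)$ of $D$. The $2n$ numbers
\[
\big(k-\hat a_i(m)+\hat a_i(m-1)\big)/D
\]
are nonnegative integers, and their sum is at most $n/2+2\le n$. Hence there are at most $\binom{3n}n\le8^n$ possible arrays $\hat a$.

At least $n/2$ windows have $I_m\le D$. For each of them, the two index ranges $(\hat a_i(m-1),\hat a_i(m)]$ together contain at least $2k-3D\ge k$ labels. Rounding moves four endpoints by less than $D$ each, so these labels have a sum in $[-9D,9D]$.

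For a fixed array, different windows use disjoint labels. A sum of at least $k$ independent uniform signs lies in $[-9D,9D]$ with probability at most $(9D+1)/\sqrt k<1/300$. Summing over arrays and sets of windows,
\[
\PP\Big(\sum_{m\le n}I_m\le nD/2\Big)\le8^n\,2^n\,300^{-n/2}\longrightarrow0.
\]
If the network is under-saturated, $n^{-1}\sum_{m\le n}I_m\to2k(1-\lambda)$ in probability. Thus $1-\lambda\ge D/(4k)=1/(4\cdot10^7D)$. \qed

\subsection{Proof of Theorem~\ref{thm:alone}}\label{app:alone}

(a) Start $n$ parallel lanes at abscissa $0$, each carrying one route. Reverse their order by $n(n-1)/2$ swaps of adjacent lanes, so that each pair of routes is swapped exactly once. The $k$-th swap consists of a merge at abscissa $(2k-1)\ell$, a trunk, and a diverge at abscissa $2k\ell$. Put the terminals at abscissa $(n(n-1)+1)\ell$. The length of a link is the difference between the abscissas of its ends. With equal arrival rates $\lambda$, we have $\rho=2\lambda$ and $\rho_{\rm br}=\lambda$.

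For $\delta=0$, two vehicles of different routes reach their common merge with the same time difference that they had at their origins. So any two crossings of origins, whether the same origin or not, are at least $1$ apart. Under-saturation therefore requires $n\lambda\le1$.

(b) For $\delta=0$, the headway rule says that two vehicles may cross their origins less than $1$ apart only if they have different origins and different terminals. Write the labels of on-ramp $1$ and the negated labels of on-ramp $2$ as two binary words. Round the crossing times at the origins down to integers. The pairs of vehicles that share an integer form a common subsequence of the two words. So the first $n$ vehicles of both on-ramps occupy at least $2n-{\rm LCS}_n$ integers.

Suppose that the network is under-saturated, and let $\lambda'<\lambda$. With probability tending to one, these vehicles have crossed by time $n/\lambda'$, and then ${\rm LCS}_n\ge2n-n/\lambda'-1$. Taking expectations gives $\chi\ge2-1/\lambda'$. Hence $\lambda\le1/(2-\chi)$.

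Conversely, let $\lambda(2-\chi)<1$, and group the arrivals into periods of $N$ steps. Serve the groups in order, at integer times. Within a group, release the pairs of a longest common subsequence simultaneously and all other vehicles alone, preserving the order of both words. Adding a letter changes the length of a longest common subsequence by at most one. So the service times of the groups have mean $(2-\chi)\lambda N+o(N)$, which is less than $N$ for large $N$. They are also independent, identically distributed and bounded. Hence the expected queues are bounded. \qed

\end{document}
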